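\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\SU}{\mathcal{SU}_C(2)}
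\newcommand{\MGIT}{\mathcal{M}_{0,2g}^{\operatorname{GIT}}}
\newcommand{\PN}{\P_N^{2g-2}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SL}{\operatorname{SL}(2)}
\newcommand{\PGL}{\operatorname{PGL}(2)}
\newcommand{\tto}{\dashrightarrow}

\title{The theta map and osculating projections on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve of genus $g\ge3$. The moduli space of rank 2 bundles with trivial determinant on $C$ is birationally fibered in GIT quotients $(\P^1)^{2g}/\!/\PGL$. For hyperelliptic $C$, Fern\'andez Vargas identified the theta map on a general fiber with an osculating projection, up to a birational map. We determine this map for every curve and on the fiber over every reduced divisor. Each pencil of degree $d<g$ on $C$ gives a point of the quotient, and the theta map is the projection from the span of the osculating spaces of order $g-1-d$ at these points. The only exceptions are the non-hyperelliptic curves of genus 4 with a single trigonal pencil. We also compute the linear span of the fibers.
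\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge3$, and let $\SU$ be the moduli space of semistable rank 2 bundles on $C$ with trivial determinant. The determinant line bundle $\L$ defines the theta map
\[
\theta:\SU\longrightarrow|2\Theta|\cong\P^{2^g-1}.
\]
This map is an embedding if $C$ is not hyperelliptic \cite{BV,vGI}. Otherwise it is the quotient by the hyperelliptic involution \cite{DR,B1}.

Fix a divisor $D$ of degree $g$. For general $E\in\SU$ the space $H^0(E(D))$ has a basis $s_1,s_2$, and the zeros of $s_1\wedge s_2$ define a map $p_D:\SU\tto|2D|\cong\P^g$. Alzati and Bolognesi \cite{AB} parametrized its fibers as follows (see \cite{BB} for higher rank). Given a reduced divisor $N\in|2D|$ and $z\in(\P^1)^N$, let $G_z\subset\O_C^{2}$ be the sheaf of sections whose value at each $p\in N$ lies on the line $z_p$. Then
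\[
f_N:\MGIT=(\P^1)^N/\!/\PGL\tto\SU,\qquad z\mapsto G_z(D),
\]
is birational onto the fiber over $N$. When $\MGIT$ is embedded by the invariant multilinear forms, $\theta\circ f_N$ is a linear projection. The goal of this paper is to find its center.

For hyperelliptic $C$ and general $D$ and $N$, Fern\'andez Vargas \cite[Theorem A]{FV} showed that $\theta\circ f_N$ is Kumar's osculating projection $\kappa$ \cite{K} followed by a birational map. The published version, joint with Bolognesi \cite{BFV}, removes the birational map for $g=3$ and compares the two base loci for $g=4,5$. For non-hyperelliptic $C$, it is shown in \cite{AB} that the general fiber is isomorphic to $\MGIT$ when $g=3$, and that this fails for $g>3$.

Our main result needs no hyperelliptic hypothesis, no genericity and no birational correction. A morphism $\phi:C\to\P^1$ of degree $d$, with $1\le d\le g-1$, gives a stable configuration $\phi(N)=(\phi(p))_{p\in N}$, hence a smooth point $P_\phi\in\MGIT$. Write $T^m_P$ for the $m$-osculating space of $\MGIT$ at $P$, so that $T^0_P=P$, and put
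\[
\Pi_N:=\big\langle\, T^{\,g-1-\deg\phi}_{P_\phi}\ \big|\ \phi:C\to\P^1,\ 1\le\deg\phi\le g-1\,\big\rangle .
\]
We call $C$ \emph{exceptional} if it is non-hyperelliptic of genus 4 and has only one $g^1_3$.

\begin{thmx}\label{A}
Let $C$ be any curve of genus $g\ge3$, let $D$ be any divisor of degree $g$, and let $N\in|2D|$ be any reduced divisor.
\begin{enumerate}
\item If $C$ is not exceptional, then $\theta\circ f_N$ is the projection with center $\Pi_N$, followed by a linear embedding into $|2\Theta|$.
\item If $C$ is exceptional, then $\Pi_N$ is a point, and the center of $\theta\circ f_N$ is a line tangent to $\MGIT$ at this point.
\end{enumerate}
\end{thmx}

For hyperelliptic $C$ the space $\Pi_N$ turns out to be the $(g-3)$-osculating space at the point given by the $g^1_2$, so we recover the theorem of \cite{FV} with a linear birational map. Most of the work concerns non-hyperelliptic curves, where the pencils move in families of dimension $g-4$ and their behavior depends on the curve. Even so, the dimension of the center does not depend on the curve or on $N$. In the next statement, the fiber over a non-reduced $N$ means the image of the Quot scheme $Y_N$ of Section \ref{s:fibers}.

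\begin{thmx}\label{B}
If $C$ is not hyperelliptic, then for every $N\in|2D|$, reduced or not, the fiber over $N$ spans a subspace of dimension $2^g-g-1$ in $|2\Theta|$. If $C$ is hyperelliptic and $N$ is reduced, its image spans a subspace of dimension $2^{g-1}-1$.
\end{thmx}

In \cite{AB,FV,BFV} the fibers are studied through Bertram's map $\varphi_D:|K+2D|^*\tto|2\Theta|$, which classifies extensions of $\O(D)$ by $\O(-D)$ \cite{Be}. Its restriction to the span $\PN$ of $N$ is given by a \emph{subsystem} of the forms of degree $g$ vanishing on the base locus \cite{BFV}. We show that this subsystem is complete.

\begin{thmx}\label{C}
If $C$ is not exceptional and $N$ is reduced, then $\varphi_D|_{\PN}$ is given by the complete linear system of forms of degree $g$ vanishing on the set $\Sec^{g-2}(C)\cap\PN$.
\end{thmx}

The main tool is a wall-crossing for coherent systems, in the spirit of Thaddeus \cite{Th}. Cohomology is compared across the walls by Teleman's weight argument \cite{Te}; see also \cite{HL}, and \cite{TT} for its use with stable pairs. We apply it to the ideal sheaf of the locus of unstable bundles, whose weights are controlled by the results of Ein, Niu and Park \cite{ENP} on secant varieties. This describes the center scheme-theoretically (Section \ref{s:restriction}). A local study of the scheme of pencils then replaces the scheme by osculating conditions (Section \ref{s:base}). For non-reduced $N$ we obtain only the scheme-theoretic description, and only for non-hyperelliptic curves.

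\begin{notation}
We write $K$ for the canonical bundle, $M=\O_C(2D)$, and $\Sec^j(C)$ for the variety of $(j+1)$-secant $j$-planes. Reduced divisors are identified with their supports. For $\phi:C\to\P^1$ we put $A_\phi=\phi^*\O(1)$. The line subbundles of $\O_C^2$ are the $A_\phi^{-1}$.

We use the acyclicity lemma of Peskine and Szpiro in the following form. A finite free complex over a Cohen--Macaulay ring has no positive homology if, at each prime $\mathfrak q$, it is homotopy equivalent to a free complex of length at most $\operatorname{ht}\mathfrak q$.
\end{notation}

\section{Moduli of vector bundles}

\subsection{The map $\theta$}
Let $\fM$ be the stack of rank 2 bundles $E$ with an isomorphism $\det E\cong M$. It is smooth of dimension $3g-3$. Through $E\mapsto E(-D)$, the good moduli space of $\fM^{ss}$ is $\SU$, and $\L$ pulls back to $\det R\Gamma(C,E)^{-1}$.

For a line bundle $L$ of degree $2g-1$, the determinant of $R\Gamma(C,E^*\otimes L)$ is a section $\theta_L$ of $\L$ on $\fM$. Its multiplicity at $E$ is at least $h^0(E^*\otimes L)$, so it vanishes at every unstable bundle. These sections span $H^0(\SU,\L)$, which has dimension $2^g$ \cite{B1}. Since $\SU$ has rational singularities and canonical bundle $\L^{-4}$ \cite{DN}, Kawamata--Viehweg vanishing gives
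\begin{equation}\label{e:coh}
R\Gamma(\fM^{ss},\O)=\CC,\qquad R\Gamma(\fM^{ss},\L)=H^0(\SU,\L).
\end{equation}

\subsection{The fibers of $p_D$}\label{s:fibers}
For $N\in|2D|$, let $Y_N$ be the scheme of subsheaves $G\subset\O_C^2$ whose determinant divisor is $N$. It is a fiber of the map from a smooth Quot scheme of dimension $4g$ to $C^{(2g)}$. It maps to $\fM$ by $G\mapsto E=G^*$, and $E(-D)\cong G(D)$. If $N$ is reduced, then $Y_N=(\P^1)^N$ and $\L$ pulls back to $\O(1,\dots,1)$.

For any $\phi$ we have $G\cap A_\phi^{-1}=A_\phi^{-1}(-\beta)$ with $0\le\beta\le N$. Given $\phi$ and $\beta$, the sheaves $G$ are parametrized by
\begin{equation}\label{e:cell}
\Hom\big(A_\phi(\beta-N),\,A_\phi^{-1}|_\beta\big)\cong\CC^{\deg\beta}.
\end{equation}
Taking $\phi$ constant, we see that $Y_N$ is an integral local complete intersection of dimension $2g$, with open cell $H^0(\O_N)$.

Let $Y_N^{ss}$ be the open set where $\deg(G\cap A_\phi^{-1})\le-g$ for every constant $\phi$. Equivalently, no nonzero section in $(\CC^2)^*\subset H^0(E)$ has more than $g$ zeros. For reduced $N$ this is the GIT semistable locus.

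Let $\Mor_d$ be the scheme of morphisms $C\to\P^1$ of degree $d$. Its tangent space at $\phi$ is $H^0(A_\phi^2)$.

\begin{lemma}\label{l:mor}
Let $C$ be non-hyperelliptic and $1\le d\le g-1$. Then $\dim\Mor_d\le d$. Moreover $h^0(A_\phi^2)\le d$ for $\phi\in\Mor_d$, unless $A_\phi^2\cong K$.
\end{lemma}

\begin{proof}
The second assertion is Clifford's theorem. If $A^2\cong K$, then $2h^0(A)\le g$, again by Clifford. So the maps with $A_\phi\cong A$ form a family of dimension at most $2h^0(A)-1\le g-1$, and there are finitely many such $A$.
\end{proof}

Let us check that $f_N$ parametrizes the fiber for every reduced $N$. A stable bundle in $p_D^{-1}(N)$ comes from a unique orbit in $Y_N$, found by dualizing its evaluation map. On any curve $\dim\Mor_d\le d+1$ for $d\le g$, so by \eqref{e:cell} the non-stable $G_z$ form a set of dimension at most $g+1<2g$. By Clifford's theorem, any $m$ points of $N$ impose at least $m/2$ conditions on $|K|$. Hence $N=N_1+N_2$ with each $N_i$ imposing $g$ independent conditions \cite{Ho}. Thus $h^0(G_z^*)=2$ for $G_z=\O(-N_1)\oplus\O(-N_2)$, and therefore for general $z$.

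\subsection{Osculating projections}
Let $N$ be reduced, and let $\Omega=H^0(Y_N,\O(1,\dots,1))^{\SL}$ be the space of invariant multilinear forms. A hyperplane contains $T^m_{P_\phi}$ if and only if the corresponding form has multiplicity at least $m+1$ at $\phi(N)$. So the hyperplanes containing $\Pi_N$ are given by
\[
\Lambda_N=\{\Phi\in\Omega \mid \operatorname{mult}_{\phi(N)}\Phi\ge g-\deg\phi\ \text{ whenever }1\le\deg\phi\le g-1\}.
\]
The map $\theta\circ f_N$ is given by the subspace $\R_N\subset\Omega$ spanned by the forms
\begin{equation}\label{e:det}
\theta_L(z)=\det\Big(H^0(L)\otimes\CC^2\longrightarrow\bigoplus_{p\in N}L_p\otimes\CC^2/z_p\Big).
\end{equation}
At $z=\phi(N)$ the kernel of this map contains $H^0(L\otimes A_\phi^{-1})$, which has dimension at least $g-\deg\phi$. Hence
\begin{equation}\label{e:incl}
\R_N\subset\Lambda_N .
\end{equation}
Theorem \ref{A}(1) says that equality holds.

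\section{The unstable locus}

For $k\ge1$, let $\fS_k\subset\fM$ be the Harder--Narasimhan stratum of extensions
\[
0\to F\to E\to A\to0,\qquad \deg F=g+k,\quad\deg A=g-k.
\]
It is smooth of codimension $g-1+2k$, with normal space $H^1(AF^{-1})$. The union $\fB$ of these strata is the closure of $\fS_1$. We give it the reduced structure and denote its ideal sheaf by $\I$.

Let $t\in\mathbb G_m$ act on $F\oplus A$ by $(t,t^{-1})$. By \emph{weight} we mean half the exponent of $t$, so that $F$ and $A$ have weights $\frac12$ and $-\frac12$. The weights of a perfect complex at $F\oplus A$ are those of its derived fiber. For instance, $\L$ has weight $-\frac12(\chi(F)-\chi(A))=-k$.

\subsection{The ideal of the unstable locus}
We use the following result \cite[Theorems 1.1 and 1.2]{ENP}. If $C$ is embedded by a complete linear system of degree at least $2g+2j+1$, then $\Sec^j(C)$ is normal of dimension $2j+1$, and its homogeneous coordinate ring is Cohen--Macaulay of regularity $2j+2$. Recall also that $\Sec^j(C)$ lies on no hypersurface of degree less than $j+2$.

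\begin{proposition}\label{p:ideal}
The stack $\fB$ is Cohen--Macaulay of codimension $g+1$. At a point $F\oplus A$ of $\fS_k$, the weights of $\I$ lie in $[k,\,g-1+2k]$.
\end{proposition}

\begin{proof}
Consider the $\mathbb G_m$-equivariant map $W=\Ext^1(F,A)\to\fM$, which sends $0$ to $F\oplus A$. Linear forms on $W$ have weight 1. An extension is unstable exactly when its class lies in the span of a divisor $\xi$ of degree $k-1$ on $C\subset|KFA^{-1}|^*$ \cite{LN}. So the preimage of $\fB$ is, as a set, the cone $\Sigma$ over $\Sec^{k-2}(C)$, with $\Sigma=\{0\}$ for $k=1$.

Since $\deg KFA^{-1}=2g+2k-2$, the result above shows that $\Sigma$ is normal and Cohen--Macaulay of codimension $g+1$. It also shows that the minimal free resolution of the ideal of $\Sigma$ has its generators in degrees between $k$ and $(g+1)+(2k-2)$.

At a general point of $\Sigma$ the bundle lies in $\fS_1$, with subbundle $F(-\xi)$. The map from $W$ to the normal space of $\fS_1$ is the natural surjection $H^1(AF^{-1})\to H^1(AF^{-1}(2\xi))$. So $W$ is transversal to $\fB$ there.

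Embed an \'etale neighborhood of $0\in W$ in a smooth chart of $\fM$, with local equations $t_1,\dots,t_r$ that are part of a regular system of parameters. Let $X_i$ be the reduction of $\fB\cap\{t_1=\dots=t_i=0\}$, localized at $0$. For dimension reasons every component of $X_i$ contains $\Sigma$. The intersection is smooth at the generic point of $\Sigma$, so $X_i$ is integral and $t_{i+1}$ cuts out $X_{i+1}$ generically with multiplicity one.

We now apply Hironaka's lemma \cite[III.9.12]{H}: if in addition $X_{i+1}$ is normal, then $X_i$ is normal and $t_{i+1}$ generates the ideal of $X_{i+1}$. By descending induction, $t_1,\dots,t_r$ is a regular sequence on $\O_\fB$ with quotient $\O_\Sigma$. Thus $\fB$ is Cohen--Macaulay at $F\oplus A$, and the derived pullback of $\I$ to $W$ is the ideal of $\Sigma$. This gives the weights. Every unstable bundle specializes to its graded bundle, so $\fB$ is Cohen--Macaulay everywhere.
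\end{proof}

\subsection{Two vanishing lemmas}
The first lemma is the weight argument of \cite{Te}.

\begin{lemma}\label{l:weights}
Let $\fS$ be a smooth closed substack of codimension $c$ in a smooth stack $\mathfrak X$ of finite type, and let $\epsilon=\pm1$. Suppose that $\fS$ is a vector bundle stack of pure weight $\epsilon$ over a $\mathbb G_m$-gerbe $\fZ$ on a smooth variety, and that its normal bundle $\mathcal N$ has pure weight $-\epsilon$ along $\fZ$. If the weights $w$ of a perfect complex $\mathcal W$ along $\fZ$ satisfy $\epsilon w<c$, then
\[
R\Gamma(\mathfrak X,\mathcal W)\cong R\Gamma(\mathfrak X\setminus\fS,\mathcal W).
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\epsilon=1$. The cohomology with supports in $\fS$ has an exhaustive filtration whose graded pieces are
\[
R\Gamma(\fS,\mathcal W|_\fS\otimes\det\mathcal N\otimes\operatorname{Sym}^i\mathcal N)[-c].
\]
The complexes occurring here have negative weights along $\fZ$. Locally over $\fZ$ we have $\fS=[U_0/U_1]$, with $U_0$ and $U_1$ vector bundles of weight 1. Functions on $U_0$ and cochains of $U_1$ have weights $\le0$. By the graded Nakayama lemma the direct images on $\fZ$ have negative weights, so they have no cohomology.
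\end{proof}

\begin{lemma}\label{l:hecke}
For $n<2g$ and $x_1,\dots,x_n\in C$ we have
\[
R\Gamma(\fM^{ss},\L^{-1}\otimes E_{x_1}\otimes\dots\otimes E_{x_n})=0 .
\]
\end{lemma}

\begin{proof}
On $\fS_k$ the weights of this bundle are at most $k+n/2<g-1+2k$. By Lemma \ref{l:weights}, with $\epsilon=1$, we may add the strata one at a time and compute on $\fM$.

Choose $y\notin\{x_1,\dots,x_n\}$, and consider the Hecke stack of inclusions $E'\subset E$ with quotient $\CC_y$. It is a $\P^1$-bundle over $\fM$, so pulling back does not change the cohomology. It is also a $\P^1$-bundle over the stack of bundles $E'$. On the fibers of this second projection the $E_{x_i}$ are trivial and $\L^{-1}$ has degree $-1$. Hence all the cohomology vanishes.
\end{proof}

\section{The restriction map}\label{s:restriction}

In this section $C$ is not hyperelliptic and $N\in|2D|$ is arbitrary. Let $B_N\subset Y_N^{ss}$ be the scheme-theoretic preimage of $\fB$.

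\begin{lemma}\label{l:BN}
The derived pullback of $\I$ to $Y_N^{ss}$ is the ideal $\I_{B_N}$. The scheme $B_N$ is empty or Cohen--Macaulay of pure dimension $g-1$, and the preimage of $\fS_1$ is dense in it.
\end{lemma}

\begin{proof}
Let $G\in Y_N^{ss}$ lie over $\fS_k$. Its destabilizing subbundle is $A_\phi^{-1}(-\beta)$, with $\phi$ non-constant and $\deg\phi+\deg\beta=g-k$. By \eqref{e:cell} and Lemma \ref{l:mor}, these $G$ form a set of dimension at most $g-k$. So $B_N$ has codimension at least $g+1$.

By Proposition \ref{p:ideal}, $\O_\fB$ has local free resolutions of length $g+1$. By the acyclicity lemma they stay exact on $Y_N^{ss}$, and all the assertions follow.
\end{proof}

\begin{theorem}\label{t:scheme}
The pullback map
\[
H^0(\SU,\L)\longrightarrow H^0(Y_N^{ss},\I_{B_N}\otimes\L)^{\SL}
\]
is surjective, and its kernel has dimension $g$.
\end{theorem}

As $Y_N$ is integral, this proves the non-hyperelliptic part of Theorem \ref{B}. The proof occupies the rest of the section.

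\subsection{A Koszul complex}
Fix a reduced divisor $Q$ of degree $q\ge2g-1$. On the complement of the strata $\fS_k$ with $k>g$ we have vector bundles
\[
\U=H^0(E(Q)),\qquad\U'=H^0(E(Q)|_Q)
\]
of ranks $2q+2$ and $2q$, with $\det\U\otimes(\det\U')^{-1}=\L^{-1}$. Let $\fG$ be the Grassmann bundle of 2-planes $V\subset\U$, and put $H=\det V^*$. The stack $\fG$ is smooth of dimension $3g-3+4q$.

Let $\K$ be the Koszul complex of the tautological section of $V^*\otimes\U'$. This section vanishes exactly where $V\subset H^0(E)$. Let $\sigma\in H^0(M)$ be an equation of $N$, and choose a linear map $H^0(M(2Q))\to\CC^g$ whose kernel meets $H^0(M)$ in $\CC\sigma$. Composing it with $\wedge^2V\to H^0(M(2Q))$ gives $g$ sections of $H$. Let $\K'$ be their Koszul complex, and set
\[
\mathcal W=\K\otimes\K'\otimes\I\otimes\L .
\]

We consider three open substacks of $\fG$.
\begin{itemize}
\item $\fG'$ is defined by the condition $V\cap H^0(F(Q))=0$ for every line subbundle $F\subset E$ of degree $>g$.
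\item $\fG^{ss}\subset\fG'$ is the locus where $E$ is semistable.
\item $\fG''$ is the complement in $\fG'$ of $\fT_0\cup\dots\cup\fT_g$, where $\fT_k$ is the locus where $V\subset H^0(A(Q))$ for a line subbundle $A\subset E$ of degree $g-k$.
\end{itemize}
Each union $\fT_0\cup\dots\cup\fT_k$ is closed in $\fG'$, by semicontinuity of the degree of the saturation.

The common zero locus of our sections on $\fG''$ parametrizes the pairs $(E,V)$ such that $V\subset H^0(E)$, $\wedge^2V$ maps onto $\CC\sigma$, and no nonzero section in $V$ has more than $g$ zeros. The bases of $V$ with $s_1\wedge s_2=\sigma$ form an $\SL$-torsor, so this locus is $[Y_N^{ss}/\SL]$. It has the expected codimension $4q+g$. Hence $\K\otimes\K'$ resolves its structure sheaf, and Lemma \ref{l:BN} gives
\begin{equation}\label{e:side1}
R\Gamma(\fG'',\mathcal W)=R\Gamma(Y_N^{ss},\I_{B_N}\otimes\L)^{\SL}.
\end{equation}

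\subsection{Crossing the walls}

\begin{proposition}\label{p:wall}
The restriction maps
\[
R\Gamma(\fG^{ss},\mathcal W)\longleftarrow R\Gamma(\fG',\mathcal W)\longrightarrow R\Gamma(\fG'',\mathcal W)
\]
are isomorphisms.
\end{proposition}

\begin{proof}
For $0\le k\le g$, let $\fZ_k$ be the stack of pairs $(A,V)$ with $\deg A=g-k$ and $V\subset H^0(A(Q))$ of dimension 2. It is a $\mathbb G_m$-gerbe over a Grassmann bundle on $\operatorname{Pic}^{g-k}(C)$. It maps to $\fG'$ by $E=F\oplus A$, where $F=MA^{-1}$.

Along $\fZ_k$ the bundle $V$ has weight $-\frac12$. So the weights of $\K$ lie in $[-2q,0]$ and those of $\K'$ lie in $[-g,0]$. By Proposition \ref{p:ideal}, those of $\I\otimes\L$ lie in $[0,g-1+k]$; for $k=0$ the only weight is 0. Therefore
\begin{equation}\label{e:window}
-2q-g\ \le\ w\ \le\ g-1+k\qquad\text{for every weight $w$ of $\mathcal W$ along $\fZ_k$.}
\end{equation}

The preimage of $\fS_k$ in $\fG'$ parametrizes extensions of $A$ by $F$ together with a lifting of $V\subset H^0(A(Q))$. It is the vector bundle stack over $\fZ_k$ attached to
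\[
R\Hom\big([V\otimes\O(-Q)\to A],F\big)[1],
\]
which has weight 1. Its normal bundle has weight $-1$ and rank $g-1+2k$. By \eqref{e:window} and Lemma \ref{l:weights} with $\epsilon=1$, we may remove these strata for $k=g,\dots,1$. This gives the first isomorphism.

Next, $\fT_k$ parametrizes extensions $0\to A\to E\to F\to0$ with $(A,V)\in\fZ_k$. Indeed, all such extensions lie in $\fG'$. The map from the stack of these extensions to $\fG'$ is a monomorphism, because $V$ determines $A$, and it is proper over the complement of $\fT_0\cup\dots\cup\fT_{k-1}$. So $\fT_k$ is the vector bundle stack over $\fZ_k$ attached to $R\Hom(F,A)[1]$, which has weight $-1$.

Along $\fZ_k$ the normal bundle of $\fT_k$ is the weight 1 part of the tangent complex of $\fG$. Its rank is
\[
2h^0(F(Q))-\chi(FA^{-1})=2(k+1+q)-(2k+1-g)=2q+g+1 .
\]
By \eqref{e:window} and Lemma \ref{l:weights} with $\epsilon=-1$, we may remove $\fT_0,\dots,\fT_g$ in turn. This gives the second isomorphism.
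\end{proof}

\subsection{The semistable side}

\begin{lemma}\label{l:bott}
The complex $R\Gamma(\fG^{ss},\K\otimes H^{-m}\otimes\L)$ is $H^0(\SU,\L)$ for $m=0$, is $\CC$ for $m=1$, and is zero for $2\le m\le g$.
\end{lemma}

\begin{proof}
Put $n=2q$. The terms of $\K\otimes H^{-m}$ are the bundles $S^\mu V\otimes S^{\lambda'}\U'^*$, in homological degree $|\lambda|$. Here $n\ge\lambda_1\ge\lambda_2\ge0$, $\mu=\lambda+(m,m)$, and $\lambda'$ is the conjugate partition.

By Bott's theorem, the direct image of $S^\mu V$ on $\fM^{ss}$ vanishes unless one of the following holds:
\begin{enumerate}
\item[(a)] $\mu=0$;
\item[(b)] $\mu_1\ge n+1$ and $\mu_2\le1$;
\item[(c)] $\mu_2\ge n+2$.
\end{enumerate}
For $m=0$ only (a) occurs, and the direct image of $\K$ is $\O$. For $m=1$ only (b) occurs, with $\lambda=(n,0)$. The direct image of $S^{(n+1,1)}V$ is $\det\U[-n]$, so that of $\K\otimes H^{-1}$ is $\L^{-1}$. These two cases now follow from \eqref{e:coh}.

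For $m\ge2$ only (c) occurs. The direct image of $S^\mu V$ is then a shift of $S^{\mu-(n+2,n+2)}\U\otimes(\det\U)^2$. Also $S^{\lambda'}\U'^*\otimes(\det\U')^2$ is a Schur functor of $\U'$ of degree $2n-|\lambda|$. So, after tensoring with $\L$, each term gives a shift of a direct summand of
\[
\L^{-1}\otimes\U^{\otimes a}\otimes\U'^{\otimes b},\qquad a+b=2m-4 .
\]
The bundle $\U'$ is a sum of fibers $E_x$. By the K\"unneth formula, the cohomology of the displayed bundle is thus the cohomology of a coherent complex on $C^a$, whose derived fibers are sums of the complexes of Lemma \ref{l:hecke}. It therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scheme}]
On $\fG^{ss}$ we have $\I=\O$. By Lemma \ref{l:bott}, $R\Gamma(\fG^{ss},\mathcal W)$ is a complex $\CC^g\to H^0(\SU,\L)$ in degrees $-1$ and $0$. By Proposition \ref{p:wall} it is isomorphic to \eqref{e:side1}, which has no cohomology in negative degrees. So the map is injective, with cokernel $H^0(Y_N^{ss},\I_{B_N}\otimes\L)^{\SL}$.

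The sections $\theta_L$ are global sections of $\I\otimes\L$ on $\fG'$, and all our identifications commute with $\O\to\K\otimes\K'$. Hence the quotient map is the pullback.
\end{proof}

\section{The base locus and the pencils on $C$}\label{s:base}

In this section $C$ is not hyperelliptic and $N$ is reduced. By Theorem \ref{t:scheme}, $\R_N$ consists of the forms in $\Omega$ that vanish on the \emph{scheme} $B_N$. This scheme need not be reduced, so we still have to prove the following.

\begin{proposition}\label{p:vanish}
If $C$ is not exceptional, every $\Phi\in\Lambda_N$ vanishes on $B_N$.
\end{proposition}

\subsection{A sheaf on the scheme of pencils}
Let $\cP_e$ be the open part of the Quot scheme parametrizing the invertible subsheaves $s:A^{-1}\to\O_C^2$ of degree $-e$ that are not contained in a constant line. Its points are the pairs $(\phi,\beta)$ with $\phi$ non-constant, $\beta$ effective and $A=A_\phi(\beta)$. By Lemma \ref{l:mor}, $\dim\cP_e\le e$ for $e\le g-1$.

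The expected dimension of $\cP_e$ is $2e+1-g$. So $\cP=\cP_{g-1}$ is a local complete intersection of pure dimension $g-1$, or is empty. For $J\subset N$, the subscheme of $\cP$ where $s(p)=0$ for all $p\in J$ is isomorphic to $\cP_{g-1-|J|}$. It therefore has codimension at least $|J|$.

On $\cP$ consider the complex
\[
\mathcal C=\bigotimes_{p\in N}\Big[A_p^{-1}\xrightarrow{\ s(p)\wedge z_p\ }\O_\cP\otimes H^0(\P^1,\O(1))\Big],\qquad \F=H_0(\mathcal C).
\]
A multilinear form $\Phi$ defines a section $\bar\Phi$ of $\F$. If $\bar\Phi=0$, then $\Phi$ vanishes on the subscheme $\widetilde B\subset\cP\times Y_N$ defined by $A^{-1}\subset G_z$. Over the preimage of $\fS_1$ in $B_N$, the Harder--Narasimhan filtration gives a section of the projection from $\widetilde B$. By Lemma \ref{l:BN}, $\Phi$ then vanishes on all of $B_N$.

So let $\Phi\in\Lambda_N$, and suppose that $\bar\Phi\ne0$. Let $X$ be an irreducible component of the support of $\bar\Phi$. Let $J$ be the set of $p\in N$ such that $s(p)$ vanishes on $X$, and put $j=|J|$.

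\begin{lemma}\label{l:codim}
The codimension of $X$ in $\cP$ is $j$.
\end{lemma}

\begin{proof}
At a point of $\cP$ where exactly $i$ of the vectors $s(p)$ vanish, $\mathcal C$ is homotopy equivalent to a free complex of length $i$. The local ring there has dimension at least $i$. By the acyclicity lemma, $\mathcal C$ resolves $\F$. The generic point of $X$ is an associated point of $\F$, so its codimension is at most $j$ by the Auslander--Buchsbaum formula. We have already seen the opposite inequality.
\end{proof}

\subsection{Pencils with base points}

\begin{lemma}\label{l:basepts}
At a general point $(\phi,\beta)$ of $X$ we have $\beta=0$.
\end{lemma}

\begin{proof}
Put $d=\deg\phi$ and $n=\deg\beta=g-1-d$, so that $j\le n$. Suppose that $n\ge1$. We have $\dim X=d+(n-j)$. By Lemma \ref{l:mor}, $\phi$ is a general point of a $d$-dimensional component $\mathcal G$ of $\Mor_d$, and $\beta$ is the sum of $J$ and $n-j$ general points. Moreover $\Mor_d$ is smooth at $\phi$, with $h^0(A_\phi^2)=d$ and hence $h^0(KA_\phi^{-2})=n$. Shrink $\mathcal G$ so that this holds at all its points.

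\emph{Step 1: normal spaces.}
Let $n'\le n$, and let $(\phi',\beta')\in\mathcal G\times C^{(n')}$ with $\beta'$ reduced. The tangent space $\Hom(A^{-1},\O_C^2/A^{-1})$ to $\cP_{d+n'}$ at this point is an extension of $H^0(A_{\phi'}^2(\beta'))$ by $T_{\beta'}C^{(n')}$. So $\mathcal G\times C^{(n')}\to\cP_{d+n'}$ is an immersion there, with normal space
\[
H^0(A_{\phi'}^2(\beta'))/H^0(A_{\phi'}^2).
\]
This space has dimension $e$ when $\beta'$ imposes exactly $n'-e$ conditions on $H^0(KA_{\phi'}^{-2})$. If $e\ge1$, then $n'-e<n$. Thus $\phi'$ and a suitable choice of $n'-e$ points of $\beta'$ determine the other points up to finitely many choices. We conclude:
\begin{equation}\label{e:normal}
\text{the normal space has dimension $\ge e$ only in codimension $\ge e$.}
\end{equation}

\emph{Step 2: a filtration.}
Choose an affine coordinate on $\P^1$ such that $\phi(p)$ is finite for all $p\in N$. Trivialize the $A_p$ near our point, and write $s(p)=(u_p,u'_p)$.

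Let $S$ be the completed local ring of $\mathcal G\times C^{(n)}$ at $(\phi,\beta)$. It is a power series ring in $g-1$ variables, among which we may take the images of the $u_p$ with $p\in J$. Lift the variables to $\widehat\O_\cP$, using these $u_p$ as lifts. Since $\cP$ is a complete intersection of dimension $g-1$, we get
\[
\widehat\O_\cP=S[[y_1,\dots,y_c]]/(f_1,\dots,f_c),\qquad f_i\in(y),\qquad u_p\in S\ \text{ for }p\in J,
\]
where $(y)$ is the ideal of $\mathcal G\times C^{(n)}$.

Let $\phi_p\in S$ be the value at $p$ of the universal map over $\mathcal G$. Put $w_p=z_p-\phi_p$ and $v_p=u'_p-\phi_pu_p$. Then $v_p\in(y)$, and the relation $s(p)\wedge z_p$ reads $u_pw_p-v_p$. For $p\notin J$ the element $u_p$ is a unit, and this relation eliminates $w_p=v_p/u_p\in(y)$.

Thus the completion $\widehat\F$ is $H_0(\mathcal D)$, where $\mathcal D$ is the tensor product of the Koszul complex of $f_1,\dots,f_c$ over $S[[y]]$ with the complexes
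\[
S[[y]]\xrightarrow{\ u_pw_p-v_p\ }S[[y]]\oplus S[[y]]\,w_p\qquad(p\in J).
\]
Filter $\mathcal D$ by giving degree 0 to $S$, and degree 1 to the $y_i$, to the $w_p$, and to the generator of each relation. The form $\Phi$ has multiplicity at least $g-d=n+1$ at $\phi'(N)$ for every $\phi'\in\mathcal G$. It is therefore an $S$-linear combination of squarefree monomials of degree at least $n+1$ in the $w_p$, $p\in N$. So
\begin{equation}\label{e:fil}
\bar\Phi\in\operatorname{Fil}^{n+1}\widehat\F .
\end{equation}

\emph{Step 3: the graded complex is a resolution.}
The complex $\operatorname{gr}\mathcal D$ over $S[y]$ is obtained by replacing $f_i$ and $v_p$ with their linear parts $\bar f_i$ and $\bar v_p$. It is split exact at the primes that do not contain all the $\bar f_i$. Let $\mathfrak q$ be a prime containing them, and let $J'$ be the set of $p\in J$ with $u_p,\bar v_p\in\mathfrak q$. At $\mathfrak q$ the complex is homotopy equivalent to one of length $c+|J'|$.

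Consider the module over $S/(u_p)_{p\in J'}$ with generators $y_1,\dots,y_c$ and relations $\bar f_i$ and $\bar v_p$, $p\in J'$. It is the completed conormal module of $\mathcal G\times C^{(n')}$ in $\cP_{d+n'}$, where $n'=n-|J'|$. Let $e$ be the dimension of its fiber at $\mathfrak q_0=\mathfrak q\cap S$.

By \eqref{e:normal}, $\operatorname{ht}\mathfrak q_0\ge|J'|+e$. Over the residue field of $\mathfrak q_0$, the prime $\mathfrak q$ contains $c-e$ independent linear forms. Hence $\operatorname{ht}\mathfrak q\ge c+|J'|$. By the acyclicity lemma, $\operatorname{gr}\mathcal D$ has no positive homology. In particular $H_0(\operatorname{gr}\mathcal D)=\operatorname{gr}\widehat\F$.

\emph{Step 4: degrees.}
Near our point, $X$ is defined by the ideal $\mathfrak b$ generated by the $y_i$ and the $u_p$, $p\in J$. A power of $\mathfrak b$ kills $\bar\Phi$. The filtration of $\widehat\F$ is separated, so $\bar\Phi$ has a nonzero initial form in $H^0_{\mathfrak b}(\operatorname{gr}\widehat\F)$. By \eqref{e:fil}, its degree is at least $n+1$.

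On the other hand, $\mathfrak b$ is generated by a regular sequence of length $c+j$. The resolution $\operatorname{gr}\mathcal D$ has length $c+j$, and its last term is $S[y](-c-j)$. Therefore
\[
H^0_{\mathfrak b}(\operatorname{gr}\widehat\F)\ \subset\ H^{c+j}_{\mathfrak b}(S[y])(-c-j).
\]
The module $H^{c+j}_{\mathfrak b}(S[y])$ lives in degrees $\le-c$. So the right-hand side lives in degrees $\le j\le n$, a contradiction.
\end{proof}

\subsection{Pencils without base points}

\begin{proof}[Proof of Proposition \ref{p:vanish}]
By Lemmas \ref{l:codim} and \ref{l:basepts}, $X$ is the closure of a component of $\Mor_{g-1}$. On $\Mor_{g-1}$ the sheaf $\F$ is invertible, and $\bar\Phi$ is given by $\phi\mapsto\Phi(\phi(N))$. This section vanishes at every closed point, so $\Mor_{g-1}$ is non-reduced along $X$.

By Lemma \ref{l:mor}, $A_\phi$ is then a fixed theta characteristic $A$ for general $\phi\in X$. Since $g-1=\dim X\le2h^0(A)-1\le g-1$, we have $h^0(A)=g/2$.

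Write $g=2r+2$, so that $|A|$ is a base point free $g^r_{2r+1}$. If $r=1$, then $C$ is exceptional. If $r\ge2$, the map given by $|A|$ has odd degree onto a curve of degree at least $r$, so it is birational. For $r\ge3$, Castelnuovo's bound gives $2r+2\le r+3$, which is false. Hence $C$ is a smooth plane quintic, $g=6$, and $X$ is the five-dimensional family of projections from points of the plane, with coordinates on the target.

The tangent space at such a map $\phi$ is $H^0(\O_C(2))$, of dimension 6. So at a general point of $X$, the scheme $\Mor_5$ is a hypersurface $\varepsilon^m=0$ in a smooth sixfold, with $\varepsilon$ a local coordinate and $m\ge2$.

We claim that $m=2$. Otherwise every tangent vector would extend to second order. Take plane coordinates $(x:y:t)$ such that $\phi=x/y$ and the line $y=0$ is transversal to $C$, and consider the tangent vector $\dot\phi=t^2/y^2$. A second order extension $\phi+\tau\dot\phi+\tau^2\ddot\phi$ has $\ddot\phi$ regular away from $y=0$. Regularity of its reciprocal means that $\ddot\phi-\dot\phi^2/\phi$ has at most double poles along $y=0$. So $\ddot\phi=\gamma/y^3$ for a cubic form $\gamma$, and $x\gamma-t^4$ vanishes at the five points of $C\cap\{y=0\}$. This is impossible, because $x\gamma(x,0,t)-t^4$ is a nonzero binary quartic.

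It now suffices to show that the differential of $\bar\Phi$ vanishes on the whole tangent space at a general $\phi\in X$. Choose lifts $\hat p\in\CC^3$ of the points $p\in N$. For $\ell\in\CC^3$, write $\Phi$ as a form of degree 6 in the brackets $[z_p,z_{p'}]$, and replace each bracket by $\det(\ell,\cdot,\cdot)$. This gives a multilinear form $\Phi_\ell$ on $(\CC^3/\ell)^N$. It vanishes at $(\hat p)_{p\in N}$, since $\Phi\in\Lambda_N$.

For a conic $\chi$ and $[\ell]\notin N$, choose vectors $\dot p$ with $\det(\ell,\hat p,\dot p)=\chi(\hat p)$. Let $\delta(\ell,\chi)$ be the derivative of $\Phi_\ell$ at $(\hat p)$ in the direction $(\dot p)$. It does not depend on the choice of the $\dot p$. For $[\ell]\notin C$ it is, up to a nonzero factor, the derivative of $\bar\Phi$ along the tangent vector $\chi$.

As a function of $\ell$, $\delta$ is regular outside finitely many lines and homogeneous of degree 5. So it is a quintic form. For $[\ell]\in C\setminus N$ the projection from $\ell$ has degree 4 on $C$. The form $\Phi$ is singular at the corresponding configuration, so $\delta(\ell,\chi)=0$. Thus $\delta(\cdot,\chi)$ is a constant multiple of the equation of $C$.

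If $[\ell]\notin C$ and $\chi(\ell)=0$, then $\chi$ is tangent to the reduced variety $X$, and again $\delta(\ell,\chi)=0$. Every conic has a point outside $C$, so the constant is zero. Hence $\bar\Phi$ vanishes at the generic point of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for non-hyperelliptic curves]
If $C$ is not exceptional, Proposition \ref{p:vanish} and Theorem \ref{t:scheme} give $\Lambda_N\subset\R_N$. Equality follows from \eqref{e:incl}.

If $C$ is exceptional, then $B_N$ is supported on a single stable orbit, whose image is the point $\Pi_N$. Here $\dim\Omega=14$ and $\dim\R_N=2^4-4=12$. By Theorem \ref{t:scheme}, the subscheme $B_N/\PGL$ of $\MGIT$ spans a line, which is the center. Since this subscheme is supported at one point, the line is tangent to $\MGIT$ there.
\end{proof}

\section{The hyperelliptic case}

Let $C$ be hyperelliptic, with double cover $x:C\to\P^1$ and $h=A_x$, and let $N$ be reduced. Choose the coordinate so that the values $x_p=x(p)$, $p\in N$, are finite. Each value is taken at most twice. Let $\Lambda\subset\Omega$ be the space of forms with multiplicity at least $g-2$ at $x(N)$. It defines the projection from $T^{g-3}_{P_x}$, which is Kumar's map $\kappa$ when the $x_p$ are distinct. We have
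\[
\R_N\subset\Lambda_N\subset\Lambda .
\]
The next two lemmas show that these three spaces coincide and have dimension $2^{g-1}$. This completes the proofs of Theorems \ref{A} and \ref{B}.

\begin{lemma}
We have $\dim\Lambda\le2^{g-1}$.
\end{lemma}

\begin{proof}
Let $T=\sum_px_pe^{(p)}$ act on $\bigotimes_{p\in N}\CC^2$, where $e^{(p)}$ is the raising operator of $\mathfrak{sl}_2$ on the factor $p$. We claim that $\Phi\circ T^3=0$ for $\Phi\in\Lambda$. By invariance it suffices to test this on basis tensors $v$ with exactly $g-3$ highest weight factors. For $\tau\neq0$, the tensor $\exp(\tau T)v$ represents a configuration that agrees with $\tau x(N)$ outside $g-3$ places. Being invariant, multilinear and of multiplicity at least $g-2$ at $x(N)$, the form $\Phi$ vanishes there. The coefficient of $\tau^3$ gives the claim.

Let $V_i=\operatorname{Sym}^i\CC^2$. For distinct points carrying representations $V_i$ with $i\le2$, the invariant forms with $\Phi\circ T^3=0$ are the level 2 conformal blocks on $\P^1$ \cite[\S4]{B2}. Their dimensions are given by the fusion rules $V_1^2=V_0+V_2$, $V_1V_2=V_1$ and $V_2^2=V_0$.

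Where two of the $x_p$ coincide, we decompose $V_1\otimes V_1=V_0\oplus V_2$. This is compatible with $T$ and agrees with the fusion rule. So in all cases the space of such forms has dimension equal to the coefficient of $V_0$ in $V_1^{2g}=2^{g-1}(V_0+V_2)$.
\end{proof}

\begin{lemma}
We have $\dim\R_N\ge2^{g-1}$.
\end{lemma}

\begin{proof}
For $Z\subset N$ with $|Z|=2b$, put
\[
\Psi_Z=\det\big(1,x_p,\dots,x_p^{b-1},\ z_p,z_px_p,\dots,z_px_p^{b-1}\big)_{p\in Z},\qquad\Psi_\emptyset=1 .
\]
These determinants appear in the work of Castravet and Tevelev \cite{CT} and of Sturmfels and Velasco \cite{SV} on Cox rings. We first show that $\Psi_Z\Psi_{N\setminus Z}\in\R_N$. By symmetry we may assume $b\le g-1$.

Take a general point $o\in C$ and $L=h^{g-1-b}(Z+o)$. The space $H^0(L(-Z))$ consists of the polynomials in $x$ of degree less than $g-b$. So the matrix \eqref{e:det} is block triangular, and one block has determinant $\Psi_{N\setminus Z}$, up to a nonzero constant.

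The other block is built in the same way from the $b$-dimensional image $W$ of $H^0(L)$ in $L|_Z$. By Laplace expansion, its determinant is
\[
\sum_{I\subset Z,\ |I|=b}\pm\,\pi_I(W)\,\pi_{Z\setminus I}(W)\prod_{p\in I}z_p,
\]
where the $\pi_I$ are Pl\"ucker coordinates. Up to a constant, this expression is unchanged if we rescale the coordinates or replace $W$ by its annihilator. By Serre duality, the annihilator is the restriction to $Z$ of $H^0(h^b(-o))$. This space consists of the polynomials of degree less than $b$, multiplied by $x-x(o)$. So the second determinant is a nonzero multiple of $\Psi_Z$, as required.

Now number the points of $N$ from $1$ to $2g$ so that conjugate points have indices differing by $g$. Let $I$ be a set of $g$ indices such that $\{1,\dots,i\}\subset I\subset\{1,\dots,i+g\}$ for some $0\le i\le g$. Put
\[
Z=\{1,\dots,i\}\cup\big(\{i+1,\dots,i+g\}\setminus I\big).
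\]
The first and second halves of $Z$ and of $N\setminus Z$ each lie in an interval of $g$ consecutive indices. So none of them contains a conjugate pair, and the corresponding Vandermonde determinants are nonzero. Hence the leading monomial of $\Psi_Z\Psi_{N\setminus Z}$ in lexicographic order is $\prod_{p\in I}z_p$.

Write $I$ as a word in $0$ and $1$. The sets that occur are $1^g0^g$ and the words $1^a\,0\,\omega\,1\,0^{a'}$, where $\omega$ is any word of length at most $g-2$, and $a,a'$ are determined by $\omega$. Their number is $1+\sum_{l=0}^{g-2}2^l=2^{g-1}$.
\end{proof}

\section{The classifying map and low genus}

\subsection{The restriction to $\PN$}
Let $N$ be reduced. For $z\in\CC^N$, the bundle $G_z(D)$ is an extension of $\O(D)$ by $\O(-D)$. Up to sign, its class is the image of $z$ under $H^0(\O_N)\to H^1(\O(-N))$. This identifies $\PN$ with $\P(\CC^N/\CC)$, and gives $\varphi_D|_{\PN}=\theta\circ f_N\circ h_N$, where $h_N$ sends $z$ to its class in $\MGIT$ (compare \cite{AB,Bo}).

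\begin{proof}[Proof of Theorem \ref{C}]
By \cite{LN}, the set $\Sec^{g-2}(C)\cap\PN$ consists of the $z$ with $G_z$ unstable. The forms of $\R_N$ vanish on it.

Conversely, let $\Phi$ be a form of degree $g$ vanishing on this set. It vanishes on the span of any $g-1$ points of $N$, so it is a combination of squarefree monomials in the $z_p$. As a multilinear form it has weight zero and is invariant under translations, so $\Phi\in\Omega$.

Let $\phi$ have degree $d\le g-1$, normalized so that $\phi(N)$ is finite. If $z$ agrees with $\phi(N)$ outside $g-1-d$ points, then $G_z$ is unstable and $\Phi(z)=0$. Since $\Phi$ is multilinear, it has multiplicity at least $g-d$ at $\phi(N)$. Hence $\Phi\in\Lambda_N=\R_N$.
\end{proof}

\subsection{Low genus}
Let $C$ be non-hyperelliptic and $N$ reduced. The dimension of $\Omega$ is the Catalan number $\frac1{g+1}\binom{2g}{g}$. By Theorem \ref{B}, the center of $\theta\circ f_N$ has dimension $\frac1{g+1}\binom{2g}{g}-2^g+g-1$.

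\subsubsection*{Case $g=3$}
There are no pencils of degree less than 3. For every reduced $N$, the map $\theta\circ f_N$ is a linear embedding of the Segre cubic, as shown in \cite{AB} for general $N$.

\subsubsection*{Case $g=4$}
The quotient lies in $\P^{13}$, and the center is the line joining the points given by the two trigonal pencils. When the pencils coincide, it is the tangent line of Theorem \ref{A}(2).

\subsubsection*{Case $g=5$}
The quotient lies in $\P^{41}$, and the center is a $\P^{14}$. If $C$ is not trigonal, the center is the span of the image of the curve $W^1_4(C)$. If $C$ is trigonal, it is spanned by the tangent space at the point given by the $g^1_3$ and by the points given by the base point free $g^1_4$'s.

\end{document}
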